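# Thomas–Fermi theory with a self-generated field: the sharp coupling threshold and the sharp ultraviolet scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Solovej proved that Thomas–Fermi theory gives the energy of a large atom coupled to a classical or quantized magnetic field when $Z\alpha^2$ is sufficiently small. For the quantized field at fixed $Z\alpha^2$, they need an ultraviolet cutoff $\Lambda\ll Z^{17/24}$. We extend both statements to the whole range $Z\alpha^2\le\kappa<\kappa_c$, where $\kappa_c$ is the classical collapse threshold, and to $\Lambda\ll Z^{4/3}$. The exponent $4/3$ is sharp: for $\Lambda\sim\lambda Z^{4/3}$ the limit is Thomas–Fermi theory with chemical potential $2\lambda/\pi$.

## 1. The result

### The model

We use the model and units of [ES]. Put $p=-i\nabla$, $D_A=\sigma\cdot(p+A)$ and
$$V_N=-\sum_{j=1}^N\frac Z{|x_j|}+\sum_{i<j}\frac1{|x_i-x_j|}.$$
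The classical energy $E^{\rm cl}$ is the infimum of
$$\sum_j(D_A^2)_j+V_N+\frac1{8\pi\alpha^2}\int|\nabla A|^2$$
over $N\ge0$, normalized states in $\bigwedge^NL^2(\mathbb R^3;\mathbb C^2)$, and divergence-free $A\in H^1$.

The quantized energy $E^{\rm qed}$ is the infimum over $N$ of the ground state energy of $\sum_j(D_A^2)_j+V_N+H_f$. Here $A=A_-+A_-^*$ and
$$A_-(x)=\frac{\sqrt\alpha}{2\pi}\sum_\pm\int\frac{g(k)}{\sqrt{|k|}}\,\mathbf e_\pm(k)a_\pm(k)e^{ikx}dk,\qquad H_f=\frac1\alpha\sum_\pm\int|k|\,a_\pm^*a_\pm\,dk .$$
The cutoff function $g$ is real, even, bounded by $1$ in modulus, and supported in $|k|\le\Lambda$.

Write $\mathcal C(\varrho)=\frac12\iint\varrho(x)\varrho(y)|x-y|^{-1}$. For $\mu\ge0$ let
$$e(\mu)=\inf_{\varrho\ge0}\Big\{\tfrac35(3\pi^2)^{2/3}\int\varrho^{5/3}-\int\frac\varrho{|x|}+\mathcal C(\varrho)+\mu\int\varrho\Big\}.$$
This function increases strictly to $e(\infty)=0$. The usual Thomas–Fermi energy is $e(0)Z^{7/3}$.

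### Previous results

All of the following assume that $Z\alpha^2$ is below a sufficiently small constant.

- Erdős and Solovej [ES] proved $E^{\rm cl}=e(0)Z^{7/3}+O(Z^{7/3-1/63})$.
- They also proved $-CZ^{7/3-\gamma}\le E^{\rm qed}-e(0)Z^{7/3}\le CZ\alpha\Lambda^2+CZ^2$ for $0\le\gamma\le1/63$ and $\Lambda\le cZ^{7/12-\gamma}\alpha^{-1/4}$. At fixed $Z\alpha^2$ this means $\Lambda\lesssim Z^{17/24-\gamma}$. I know of no later improvement of this result.
- For the classical field, Erdős, Fournais and Solovej [EFS] obtained the Scott term, and Ivrii [I] sharpened the remainder. It is pointed out in [EFS] that their bound on $Z\alpha^2$ is not optimal.

### The new theorem

Define
$$\kappa_c=\inf\frac{\int|\nabla a|^2}{8\pi\sum_{i=1}^N\int|\psi_i|^2/|x|}.\tag{1}$$
The infimum is over divergence-free $a\in L^6$ with $\nabla a\in L^2$, over $N\ge1$, and over orthonormal $\psi_1,\dots,\psi_N\in H^1$ with $D_a\psi_i=0$. Restricting to $N=1$ gives the one-electron threshold of [FLL]. Zero modes exist [LY], so $\kappa_c<\infty$.

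**Theorem.** *We have $\kappa_c>0$. If $\kappa>\kappa_c$, then $E^{\rm cl}=-\infty$ whenever $Z\alpha^2\ge\kappa$ and $Z$ is large.*

*Now fix $\kappa<\kappa_c$, and let $Z\alpha^2\le\kappa$ and $\Lambda\le Z^{27/20}$. For large $Z$ the following hold, with $C$ depending only on $\kappa$.*

*(i) $|E^{\rm cl}-e(0)Z^{7/3}|\le CZ^{7/3-1/48}$.*

*(ii) $-CZ^{7/3-1/48}\le E^{\rm qed}-e(0)Z^{7/3}\le\frac2\pi Z\Lambda+CZ^{7/3-1/48}$.*

*(iii) Let $g=1_{|k|\le\Lambda}$. If $Z\to\infty$, $\alpha\Lambda\to\infty$ and $\Lambda Z^{-4/3}\to\lambda\in(0,\infty]$, then*
$$Z^{-7/3}E^{\rm qed}\to e(2\lambda/\pi)>e(0).$$

Thus, for fixed $Z\alpha^2<\kappa_c$ and a sharp cutoff $\Lambda\le Z^{27/20}$, ordinary Thomas–Fermi theory is correct **if and only if** $\Lambda=o(Z^{4/3})$.

For small $Z\alpha^2$, the classical expansions of [EFS, I] are more precise than (i). What is new in (i) is the full subcritical range. We do not treat $\kappa=\kappa_c$, and the exponents $1/48$ and $27/20$ are not claimed to be optimal.

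The quantity $2\Lambda/\pi$ is the self-energy of an electron. It agrees with the large-cutoff form of Hainzl's one-electron formula [H], which was proved at fixed cutoff as $\alpha\to0$.

### Method

A transport inequality bounds the quantized problem from below by a classical problem in a random background, the vacuum field. This avoids the vacuum-energy error proportional to $\Lambda^4$ in [ES]. We remove the random background by a second-order dressing, which also supplies the trial state. A blow-up argument at the nucleus identifies $\kappa_c$.

**Proof of the instability.** Let $\kappa>\kappa_c$, and choose $a,\psi_1,\dots,\psi_N$ with quotient (1) less than $\kappa$. The Slater determinant of the $\psi_i$ has no kinetic energy, and its repulsion is independent of $Z$. Hence its total energy is negative for large $Z$.

The dilation $a\to ta(t\cdot)$, $\psi_i\to t^{3/2}\psi_i(t\cdot)$ multiplies this energy by $t$. For each $t$, the field can be approximated in $\dot H^1$ by divergence-free $H^1$ fields. Thus $E^{\rm cl}=-\infty$. Since $E^{\rm cl}$ is finite for small $Z\alpha^2$ [ES], it also follows that $\kappa_c>0$. ∎

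## 2. Conventions

Throughout, $Z$ is large, $\alpha\le CZ^{-1/2}$, and
$$\varepsilon=Z^{-1/48},\qquad K=Z^{7/8}=\varepsilon^6Z,\qquad \Lambda_0=Z^{27/20},\qquad L=\log Z,$$
$$d=\varepsilon^2Z^{-1/3},\qquad r_*=\varepsilon^{-1/4}Z^{-1/3},\qquad \ell=\varepsilon^{-1/2}Z^{-2/3}.$$
We write $B_r=B(0,r)$. A *density matrix* is an operator $0\le\gamma\le1$ with $\operatorname{Tr}\gamma(1+p^2)<\infty$. Its density is $\rho_\gamma$.

**Thomas–Fermi facts** [LS, L]. The minimizer $\varrho_\mu$ is radial and $0<\int\varrho_\mu\le1$. With $\varphi_\mu=|x|^{-1}-\varrho_\mu*|x|^{-1}$ and $c_W=2/(15\pi^2)$,
$$(3\pi^2\varrho_\mu)^{2/3}=(\varphi_\mu-\mu)_+,\qquad e(\mu)=-c_W\int(\varphi_\mu-\mu)_+^{5/2}-\mathcal C(\varrho_\mu).\tag{2}$$
The function $|x|\varphi_\mu$ is nonincreasing with values in $[0,1]$, and $\varphi_0\le C|x|^{-4}$.

**Gaussian representation.** Let $(h_n)$ be any orthonormal basis of the real divergence-free $L^2$ fields, and put $f_n=\sqrt{2\pi\alpha}\,g(p)|p|^{-1/2}h_n$. Fock space is $L^2(\mathbb P)$ for independent standard Gaussians $t_n$. In this representation $A_-=\sum f_n\partial_{t_n}$, and $A$ is multiplication by $\xi=\sum t_nf_n$.

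The field $\xi$ is stationary and almost surely smooth and polynomially bounded. With $\Pi(k)=1-k\otimes k/|k|^2$,
$$\mathbb E\,\xi(x)\otimes\xi(y)=\frac\alpha{4\pi^2}\int\frac{g(k)^2}{|k|}\Pi(k)e^{ik(x-y)}dk.\tag{3}$$
We use Wick's theorem, and the equivalence of all $L^r(\mathbb P)$ norms, $1\le r<\infty$, on Gaussian polynomials of bounded degree [J]. Operator inequalities are proved on the form core of vectors with bounded photon number that are $C_c^\infty$ in the electron variables.

Let $b_\iota(y)$ be the nine components of $(2\pi\alpha^2)^{-1/2}\nabla A_-(y)$, and put $H(\Omega)=\sum_\iota\int_\Omega b_\iota^*b_\iota$. Plancherel's theorem and Hardy's inequality give
$$H(\mathbb R^3)\le H_f,\qquad\int|x|^{-2}A_-^*\cdot A_-\,dx\le C\alpha^2H_f.\tag{4}$$

## 3. The vacuum field

Let $\chi=\chi_0(p/K)$, where $0\le\chi_0\le1$ is smooth, radial, equal to $1$ on $B_1$ and supported in $B_2$. Put
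$$X=\sigma\cdot\xi,\qquad G=(1-\chi)\frac{\sigma\cdot p}{p^2},\qquad T=-GX+GXGX.$$
Multiplying out gives
$$D_\xi(1+T)=\sigma\cdot p+S,\qquad S=\chi X-\chi XGX+XGXGX.\tag{5}$$
For $Y=T,S$, let $Y(x,q)=e^{-iqx}(Ye^{iq\cdot})(x)$ be the matrix symbol. It is stationary in $x$.

**Lemma 1.** *For $|q|\le3K$ and every multi-index $n$,*
$$\mathbb E|(K\partial_q)^nT(x,q)|^2\le C_nZ^{-1/2}L,\qquad\mathbb E|(K\partial_q)^nS(x,q)|^2\le C_nZ^{5/4}.$$

*Proof.* Let $d\nu=\alpha|k|^{-1}1_{|k|\le\Lambda_0}dk$ and $w(k)=(K+|k|)^{-1}$. Then $|(K\partial_q)^nG(q+k)|\le C_nw(k)$, and for $n\ne0$ the bound improves to $C_nKw(k)^2$. Also $|(K\partial_q)^n\chi(q+k)|\le C_n1_{|k|\le5K}$. By rearrangement, uniformly in $k'$,
$$\int d\nu\le C\alpha\Lambda_0^2,\qquad\int w(k+k')\,d\nu(k)\le C\alpha\Lambda_0,$$
$$\int w(k+k')^2d\nu(k)\le C\alpha L,\qquad\nu\{|k+k'|\le5K\}\le C\alpha K^2 .$$

The operator $\mathbb E\,XGX$ is the Fourier multiplier
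$$s(q)=\frac\alpha{4\pi^2}\int\frac{g(k)^2}{|k|}\sum_{i,j}\Pi_{ij}(k)\,\sigma_iG(q+k)\sigma_j\,dk.$$
Since $G$ is odd and $g^2\Pi$ is even, $s(0)=0$. The improved derivative bound therefore gives $|(K\partial_q)^ns(q)|\le C_n\alpha KL$ for $|q|\le3K$, including for $n=0$.

Now expand each symbol into Wick-ordered terms. A term of degree $j$ with kernel $F(k_1,\dots,k_j)$ has mean square at most $C\int|F|^2d\nu^{\otimes j}$. Integrating first over the momentum of the leftmost $X$, we obtain the following mean-square bounds, up to constants. They also hold after applying $(K\partial_q)^n$.

| Operator | No contraction | One contraction |
|---|---|---|
| $GX$ | $\alpha L$ | none |
| $GXGX$ | $\alpha^2L^2$ | $\alpha^2L^2$ |
| $\chi X$ | $\alpha K^2$ | none |
| $\chi XGX$ | $\alpha^2K^2L$ | $\alpha^2K^2L^2$ |
| $XGXGX$ | $\alpha^3\Lambda_0^2L^2$ | $\alpha^3\Lambda_0^2L^2$ |

For the last entry, let $k'$ be the uncontracted momentum. The three contractions have kernels bounded, up to constants, by

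- $|G(q)s(q)|\lesssim\alpha L$ for the right pair;
- $|s(q+k')G(q+k')|\lesssim\alpha\Lambda_0w(k')$ for the left pair;
- $\int w(k+k')w(k)\,d\nu(k)\lesssim\alpha L$ for the outer pair.

Finally, $\alpha K^2\le CZ^{5/4}$ and $\alpha^3\Lambda_0^2\le CZ^{6/5}$. ∎

Write $\|f\|_*^2=\langle f,(1+|p|)f\rangle$. Call a field $\xi$ **good** if it has the following two properties.

**(G1)** For $f\in H^{1/2}$ and $\psi\in H_0^1(B_1)$,
$$|\langle f,X\psi\rangle|\le(\varepsilon K)^{1/2}\big(\|f\|\|\psi\|_*+\|f\|_*\|\psi\|\big).$$

**(G2)** For $\hat f\in C_c^\infty(B_{2K})$ and $r=2,3$,
$$\|Tf\|_{L^r(B_1)}\le\varepsilon\|f\|_r,\qquad\|Sf\|_{L^2(B_1)}\le\varepsilon Z^{2/3}\|f\|_2.$$

The zero field is good.

**Lemma 2.** *For every $n$, $\mathbb P(\xi\text{ is not good})\le C_nZ^{-n}$.*

*Proof.* For (G1), take $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Let $\xi_j$, $j\ge0$, be the inhomogeneous Littlewood–Paley pieces of $\zeta\xi$. For $j\geq1$, multiplication by $\xi_j$ does not couple two frequencies that are both below $2^{j-2}$. So (G1) holds with the constant $C\sum_j2^{-j/2}\|\xi_j\|_\infty$.

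By (3) and Sobolev's inequality,
$$\mathbb E\Big|\int\xi\phi\Big|^2\le C\alpha\min\big(\|\phi\|_{3/2}^2,\Lambda_0^2\|\phi\|_1^2\big).$$
Hence $\|\xi_j(x)\|_{L^r(\mathbb P)}\le C_r\sqrt\alpha\min(2^j,\Lambda_0)(1+|x|)^{-1}$. Bernstein's inequality $\|\xi_j\|_\infty\le C2^{3j/r}\|\xi_j\|_r$ gives, for $r>6$,
$$\Big\|\sum_j2^{-j/2}\|\xi_j\|_\infty\Big\|_{L^r(\mathbb P)}\le C_r\Lambda_0^{3/r}(\alpha\Lambda_0)^{1/2}.$$
Now $\alpha\Lambda_0\le CZ^{17/20}$, whereas $\varepsilon K=Z^{41/48}$ and $17/20<41/48$. Markov's inequality with large $r$ proves the claim for (G1).

For (G2), multiply $Y(x,q)$ by a smooth cutoff in $q$ that equals $1$ on $B_{2K}$ and is supported in $B_{3K}$. Expand the product in a Fourier series on $[-\pi K,\pi K]^3$. This gives
$$Yf(x)=\sum_{j\in\mathbb Z^3}Y_j(x)f(x+j/K).$$
By Lemma 1, $\|Y_j(x)\|_{L^r(\mathbb P)}\le C_r(1+|j|)^{-4}\beta_Y$, where $\beta_T=Z^{-1/4}L^{1/2}$ and $\beta_S=Z^{5/8}$.

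Each $Y_j$ has frequencies at most $3\Lambda_0$, so it is reproduced by convolution with a Schwartz kernel of scale $\Lambda_0^{-1}$. Hölder's inequality and stationarity then give
$$\mathbb E\|Y_j\|_{L^\infty(B_1)}^r\le C_r\Lambda_0^3\,\mathbb E|Y_j(0)|^r.$$
Sum the $L^r(\mathbb P)$ norms over $j$ and use Markov's inequality again, noting that $\varepsilon Z^{2/3}=Z^{5/8+1/48}$. ∎

## 4. Kinetic energy in a good background

In Sections 4–6, $\xi$ is good, $a\in H^1(B_1)$ is an arbitrary divergence-free field, and $D=D_{\xi+a}$. Constants do not depend on $\xi$ or $a$.

**Lemma 3.** *Let $B\subset B_1$ be a ball, $\bar a$ the mean of $a$ on $B$, and $m=\int_B|\nabla a|^2$. For $\psi\in H_0^1(B)$ and $\tilde\psi=e^{i\bar ax}\psi$,*
$$\langle\tilde\psi,|p|\tilde\psi\rangle\le2\|\psi\|\|D\psi\|+C(\varepsilon K+m)\|\psi\|^2,\tag{6}$$
$$\|p\,1_{|p|\le2K}\tilde\psi\|\le(1+\varepsilon)\|D\psi\|+C\big(\varepsilon Z^{2/3}+\sqrt{Km}\big)\|\psi\|.\tag{7}$$

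*Proof.* By a gauge transformation we may assume $\bar a=0$. Then $\|a\|_{L^6(B)}\le C\sqrt m$.

Pair the identity $\sigma\cdot p\,\psi=D\psi-X\psi-\sigma\cdot a\,\psi$ with $\operatorname{sgn}(\sigma\cdot p)\psi$. By (G1) and $\|\psi\|_3\le C\|\psi\|_*$,
$$\|\psi\|_*^2\le\|\psi\|^2+\|\psi\|\|D\psi\|+C(\varepsilon K+m)^{1/2}\|\psi\|\|\psi\|_*.$$
This implies (6).

For $\hat f\in C_c^\infty(B_{2K})$, (5) gives
$$\langle\sigma\cdot pf,\psi\rangle=\langle(1+T)f,D\psi\rangle-\langle\sigma\cdot a(1+T)f,\psi\rangle-\langle Sf,\psi\rangle.$$
Use (G2) and $\|f\|_3\le CK^{1/2}\|f\|_2$, and take the supremum over normalized $f$. This proves (7). ∎

The next lemma replaces the magnetic Lieb–Thirring inequality. Its proof uses an adapted covering, as in Rozenblum's proof of the CLR bound.

**Lemma 4.** *Let $\gamma$ be a density matrix supported in $B(u,r)$, where $B(u,2r)\subset B_1$. For $0<s\le\min(r,\ell)$,*
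$$\operatorname{Tr}\gamma\le Cs^2\operatorname{Tr}\gamma D^2+C(r/s)^3+C(s+Ks^2)\int_{B(u,2r)}|\nabla a|^2.\tag{8}$$

*Proof.* First consider a ball of radius $t\le\ell$ on which $(t+Kt^2)m\le1$. Let $M\ge1$. Use (6) for $|p|>\max(K,M/t)$ and (7) for $M/t<|p|\le K$. For $\psi$ supported in the ball, this gives
$$\|1_{|p|>M/t}\tilde\psi\|^2\le CM^{-1}t^2\|D\psi\|^2+C(M^{-1}+\varepsilon)\|\psi\|^2.$$
A density matrix $\gamma'$ supported in the ball has momentum density at most $Ct^3$. For large $M$ we therefore get
$$\operatorname{Tr}\gamma'\le CM^3+CM^{-1}t^2\operatorname{Tr}\gamma'D^2.\tag{9}$$

For $x\in\overline{B(u,r)}$, let $t(x)$ be the largest $t\le s$ with $(t+Kt^2)\int_{B(x,t)}|\nabla a|^2\le1$. This function is positive, and it is $1$-Lipschitz by inclusion of balls. Choose a maximal disjoint family $B(x_i,t_i/20)$, where $t_i=t(x_i)$. The balls $B(x_i,t_i/4)$ cover $B(u,r)$. Intersecting balls $B(x_i,t_i/2)$ have comparable radii, so these balls have bounded overlap.

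Take a partition $\sum\zeta_i^2=1$ on $B(u,r)$ subordinate to the balls $B(x_i,t_i/2)$, with $|\nabla\zeta_i|\le C/t_i$. Apply (9) to each $\zeta_i\gamma\zeta_i$ and sum:
$$\operatorname{Tr}\gamma\le CM^3\#\{i\}+CM^{-1}\big(s^2\operatorname{Tr}\gamma D^2+\operatorname{Tr}\gamma\big).$$
Fix $M$ large enough to absorb the last term.

At most $C(r/s)^3$ indices have $t_i=s$. Every other index satisfies $1=(t_i+Kt_i^2)\int_{B(x_i,t_i)}|\nabla a|^2$. A point lies in boundedly many balls $B(x_i,t_i)$ with $t_i$ in a given dyadic range. Summing the geometric series over these ranges bounds the number of such indices by the last term of (8). ∎

## 5. The nucleus and the critical coupling

**Proposition 5.** *Let $\kappa'<\kappa_c$. There is $C$ such that, for $Z\ge C$ and every density matrix supported in $B_d$,*
$$Z\int\frac{\rho_\gamma}{|x|}\le\frac1{16}\operatorname{Tr}\gamma D^2+\frac Z{8\pi\kappa'}\int_{B_{8d}}|\nabla a|^2+C\varepsilon Z^{7/3}.$$

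*Proof.* Suppose there are counterexamples for $C=n\to\infty$. We suppress the index $n$. Gauge away the mean of $a$ on $B_{8d}$ and put
$$M=\int_{B_{8d}}|\nabla a|^2+8\pi\kappa'n\varepsilon Z^{4/3}.$$
Measure lengths in units of $1/M$, and set $Z'=Z/M$, $K'=K/M$, $d'=Md$. Then
$$Z'\to0,\qquad K'\to0,\qquad d'\to\infty,\qquad Z'^{3/2}d'^{1/2}\to0.$$
In the new units (6) and (8) hold with $K'$ and $M\ell$ in place of $K$ and $\ell$. Writing $\rho=\rho_\gamma$, we have
$$\int_{B_{8d'}}|\nabla a|^2\le1,\qquad I:=\int\frac\rho{|x|}>\frac1{8\pi\kappa'},\qquad\operatorname{Tr}\gamma D^2\le16Z'I.\tag{10}$$

*Step 1: the tail.* Fix $R\ge1$. For $r=2^jR\le d'$, $j\geq0$, localize $\gamma$ with a cutoff equal to $1$ on $r\le|x|\le2r$ and supported in $r/2<|x|<4r$. Apply (8) in $B_{4r}$ with
$$s=\min\{R^{-1/4}(r/Z')^{1/2},\,r^{3/4}\}.$$
This gives
$$\int_{r\le|x|\le2r}\frac\rho{|x|}\le C\int_{r/2<|x|<4r}\Big(\frac{s^2}r\rho_{D\gamma D}+\frac{s^2}{r^2}\frac\rho{|x|}\Big)+C\Big(\frac{r^2}{s^3}+\frac sr+\frac{K's^2}r\Big).$$
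Here $s^2/r\le R^{-1/2}/Z'$ and $s^2/r^2\le R^{-1/2}$. The last bracket is at most
$$R^{3/4}Z'^{3/2}r^{1/2}+2r^{-1/4}+(K/Z)\min(1,Z'r).$$
Sum over $j$, using (10) and $(K/Z)\log(Z'd')\le KL/Z\to0$. We obtain
$$\int_{|x|>R}\frac\rho{|x|}\le CR^{-1/2}I+CR^{-1/4}+o(1).\tag{11}$$

*Step 2: the core.* Let $\zeta_t$ be a cutoff equal to $1$ on $B_t$ and supported in $B_{2t}$. Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ and (6), applied on $B_{8d'}$, give
$$\frac2\pi\int_{B_t}\frac\rho{|x|}\le\operatorname{Tr}\zeta_t\gamma\zeta_t|p|\le Ct\operatorname{Tr}\gamma D^2+C(1+t^{-1})\int_{B_{2t}}\rho.\tag{12}$$
Applying (8) to $\zeta_{2R}\gamma\zeta_{2R}$ with $s=1/R$ gives $\int_{B_{2R}}\rho\le CR^{-2}I+C_R$. Combine this with (11), and with (12) at $t=R$, for one large $R$. It follows that $I$ is bounded. Hence $\operatorname{Tr}\gamma D^2\to0$, and $\operatorname{Tr}\zeta_t\gamma\zeta_t(1+|p|)$ is bounded for each $t$.

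*Step 3: the limit.* Pass to a subsequence along which $\gamma\to\gamma_\infty$ weakly as operators, and $a\to a_\infty$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Then $0\le\gamma_\infty\le1$. The field $a_\infty\in L^6$ is divergence-free and satisfies $\int|\nabla a_\infty|^2\le1$.

The operator $1_{B_{2t}}(1+|p|)^{-1/2}$ is compact, so $\zeta_t\gamma\zeta_t$ converges in trace norm. Thus $\rho\to\rho_\infty$ in $L^1_{\rm loc}$, and $\int\rho_\infty/|x|<\infty$ by Fatou's lemma. For $t\le1$, (12) gives
$$\limsup\int_{B_t}\frac\rho{|x|}\le C\int_{B_{2t}}\frac{\rho_\infty}{|x|},$$
which tends to zero with $t$. Together with (11), this shows $I\to\int\rho_\infty/|x|$.

Let $f\in C_c^\infty(B_t)$. The rescaled form of (G1) gives
$$\|\gamma^{1/2}D_af\|^2\le C_f\big(\operatorname{Tr}\gamma D^2+\varepsilon K'\operatorname{Tr}\zeta_t\gamma\zeta_t(1+|p|)\big)\to0.$$
Since $D_af\to D_{a_\infty}f$ in $L^2$, we get $\gamma_\infty D_{a_\infty}f=0$. The operator $D_{a_\infty}$ is self-adjoint on $H^1$ with core $C_c^\infty$, because $a_\infty\in L^6$. So the range of $\gamma_\infty$ consists of zero modes. By (1), $\int\rho_\infty/|x|\le1/(8\pi\kappa_c)$. This contradicts (10). ∎

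## 6. Semiclassics

Put $Q_0(a)=\int_{B_1}(|\nabla a|^2+|a|^2/|x|^2)$. In this section density matrices are supported in $B_{3r_*}$.

Fix a real $\phi\in C_c^\infty(B_1)$ with $\|\phi\|_2=1$, and let $\phi_u=\ell^{-3/2}\phi((\cdot-u)/\ell)$. Define
$$\gamma_u=\phi_u\gamma\phi_u,\qquad n_u=\operatorname{Tr}\gamma_u,\qquad k_u=\operatorname{Tr}\gamma_uD^2,\qquad m_u=\int_{B(u,2\ell)}|\nabla a|^2.$$
Let $\bar a_u$ be the mean of $a$ on $B(u,2\ell)$, and put $\tilde\gamma_u=e^{i\bar a_ux}\gamma_ue^{-i\bar a_ux}$. Integrating over $|u|\le4r_*$, we have
$$\int n_u=\operatorname{Tr}\gamma,\qquad\int k_u=\operatorname{Tr}\gamma D^2+C\ell^{-2}\operatorname{Tr}\gamma,\qquad\int m_u\le C\ell^3Q_0(a).\tag{13}$$
Apply (8) to $c\ell^3\gamma_u\le1$, with $s$ a small multiple of $v^{-1/2}$. This gives
$$vn_u\le k_u+Cv^{5/2}+CK\ell^{-3}m_u\qquad(\ell^{-2}\le v\le K^2).\tag{14}$$
Also, (6) gives
$$K^{-1}\operatorname{Tr}\tilde\gamma_u|p|\le C\varepsilon n_u+\varepsilon^{-1}K^{-2}k_u\qquad\text{if }m_u\le\varepsilon K.\tag{15}$$

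Call $V$ *admissible* if it is radial, nonincreasing, vanishes outside $B_{r_*}$, and satisfies $0\le V\le\min(Z/|x|,C_0|x|^{-4})$ for a fixed $C_0$. Then $\int V^{3/2}\le CZ$ and $\int V^{5/2}\le CZ^{7/3}$.

**Proposition 6.** *For $\kappa'<\kappa_c$, admissible $V$ and $\frac18\le\theta\le1$,*
$$\operatorname{Tr}\gamma(\theta D^2-V)\ge-c_W\theta^{-3/2}\int V^{5/2}-C\varepsilon Z^{7/3}-\frac Z{8\pi\kappa'}\int_{B_{8d}}|\nabla a|^2-C\varepsilon^{1/2}ZQ_0(a).$$

*Proof.* We first show that, for $\ell^{-2}\le v\le CZ/d$,
$$k_u-vn_u\ge-(1+C\varepsilon)c_W(v+C\ell^{-2})^{5/2}-C\varepsilon^{-1}Kv^{3/2}m_u.\tag{16}$$
If $Km_u\ge\varepsilon v$, this follows from (14).

Otherwise $m_u\le\varepsilon K$. Let $\omega(p)$ be the momentum density of $\tilde\gamma_u$. Since $\gamma\le1$, we have $0\le\omega\le2(2\pi)^{-3}$. By (7) and (15),
$$\int_{|p|\le K}p^2\omega\le(1+C\varepsilon)k_u+C(\ell^{-2}+\varepsilon^{-1}Km_u)n_u,$$
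$$n_u\le(1+C\varepsilon)\int_{|p|\le K}\omega+2\varepsilon^{-1}K^{-2}k_u.$$
Put $v'=v+C(\ell^{-2}+\varepsilon^{-1}Km_u)\le Cv$. Since $v'\le CZ^{11/8}\le\varepsilon^2K^2$,
$$k_u-vn_u\ge\int_{|p|\le K}\big[(1-C\varepsilon)p^2-(1+C\varepsilon)v'\big]\omega\ge-(1+C\varepsilon)c_Wv'^{5/2}.$$
This proves (16).

Now split $\gamma$ by the IMS formula into a part in $B_d$ and a part outside $B_{d/2}$. The localization error is $Cd^{-2}\le\ell^{-2}$ per particle. On $B_d$ we have $V+Cd^{-2}\le(1+\varepsilon)Z/|x|$. So Proposition 5, with a constant between $\kappa'$ and $\kappa_c$, handles the inner part.

For the outer part use (13) and (16) on $d/4\le|u|\le4r_*$, with
$$v=\theta^{-1}V((1-\varepsilon)u)+C\ell^{-2}.$$
This choice dominates the potential on $B(u,\ell)$ because $\ell\le\varepsilon d/4$. After multiplication by $\theta$, the first term of (16) integrates to the stated main term, with error at most
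$$C\varepsilon\int V^{5/2}+C\ell^{-2}\int V^{3/2}+C\ell^{-5}r_*^3\le C\varepsilon Z^{7/3}.$$
The second term contributes at most
$$C\varepsilon^{-1}K(Z/d)^{3/2}\ell^3Q_0(a)=C\varepsilon^{1/2}ZQ_0(a).\qquad∎$$

The next lemma is needed only for part (iii).

**Lemma 7.** *For each $\delta>0$, all large $Z$ and all $|z|\le1/K$,*
$$Z^{4/3}\operatorname{Tr}\gamma|e^{izp}-1|^2\le\delta\,\mathcal E,\qquad\mathcal E:=\operatorname{Tr}\gamma D^2+ZQ_0(a)+Z^{7/3}.$$

*Proof.* Integrating (14) with $v=Z^{4/3}$ gives $\varepsilon Z^{4/3}\operatorname{Tr}\gamma\le C\varepsilon^{1/4}\mathcal E$, and hence $\int k_u\le C\mathcal E$. Commuting the translation with $\phi_u$ gives
$$\operatorname{Tr}\gamma|e^{izp}-1|^2\le2\int\operatorname{Tr}\gamma_u|e^{izp}-1|^2du+C(K\ell)^{-2}\operatorname{Tr}\gamma.$$
Multiply by $Z^{4/3}$. The last term is then $o(\mathcal E)$, since $(K\ell)^{-2}\le\varepsilon$.

For those $u$ with $m_u\le\varepsilon K$ and $|\bar a_u|\le\varepsilon K$, use $|e^{izp}-1|^2\le2|p|/K$ and (15). Their total contribution is $o(\mathcal E)$.

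By Chebyshev's inequality, the remaining $u$ form a set of measure at most
$$C\big(\ell^3(\varepsilon K)^{-1}+r_*^2(\varepsilon K)^{-2}\big)Q_0(a)\le C\varepsilon Z^{-7/3}Q_0(a).$$
For these use $|e^{izp}-1|^2\le4$ and (14) with $v=Z^{4/3}/\delta'$. Their contribution is at most $C\delta'\mathcal E+C_{\delta'}(\varepsilon Z+K)Q_0(a)$. Choose $\delta'$ small and then $Z$ large. ∎

## 7. The lower bounds in (i) and (ii)

### From classical to quantized fields

Let $Q(a)=\int_{B_1}(w_1|\nabla a|^2+w_0|a|^2)$ with integrable weights $w_0,w_1\ge0$, and put
$$\widehat Q=4\int_{B_1}\big(w_1\nabla A_-^*\cdot\nabla A_-+w_0A_-^*\cdot A_-\big).$$
Let $F\le0$ be an upper semicontinuous function on $C(\overline{B_1};\mathbb R^3)$.

**Lemma 8.** *Suppose $\Theta\in L^2(\mathbb P)$ and, almost surely, $F(\xi+a)+Q(a)\ge-\Theta(\xi)$ for all smooth divergence-free $a$. Then $\widehat Q+F(A)\ge-\mathbb E\Theta$.*

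This is an anisotropic Gaussian transport–information inequality in dual form. For that duality see [GLWY].

*Proof.* Let $\Gamma$ be the standard Gaussian measure on $\mathbb R$, and let $\int u^2d\Gamma=1$. The inequalities of Talagrand [T] and Gross [G] state that
$$W_2^2(u^2\Gamma,\Gamma)\le2\int u^2\log u^2\,d\Gamma\le4\int|u'|^2d\Gamma,$$
where $W_2$ is the quadratic Wasserstein distance. Suppose $q\geq0$ and $f(t)\ge h(t')-q(t-t')^2$ for all $t,t'$. Integrating against an optimal coupling gives
$$4q\,\partial^*\partial+f\ge\int h\,d\Gamma.\tag{17}$$
This extends to vector-valued functions by taking $u$ to be their pointwise norm.

We have $\sum_nQ(f_n)=\mathbb EQ(\xi)<\infty$. So we can choose the basis $(h_n)$ such that $Q(\sum s_nf_n)=\sum q_ns_n^2$. Then $\widehat Q=4\sum q_n\partial_n^*\partial_n$. Put
$$F_n=\inf_{s\in\mathbb Q^n}\Big[F\Big(\xi+\sum_{i\le n}s_if_i\Big)+\sum_{i\le n}q_is_i^2\Big],\qquad\bar F_n=\mathbb E[F_n\mid t_{n+1},t_{n+2},\dots].$$
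By semicontinuity, the infimum is the same over $\mathbb R^n$. Inequality (17) in the variable $t_n$ gives $4q_n\partial_n^*\partial_n+\bar F_{n-1}\ge\bar F_n$. Therefore
$$\widehat Q+F\ge\bar F_n\ge-\mathbb E[\Theta\mid t_{n+1},t_{n+2},\dots].$$
The right side tends to $-\mathbb E\Theta$ in $L^2(\mathbb P)$, by reverse martingale convergence and the zero–one law. For $\Psi$ with bounded photon number, $\|\Psi(\xi)\|^2\in L^2(\mathbb P)$. So we can pass to the limit in its expectation value. ∎

Let $\zeta$ be a member of a smooth quadratic partition of unity at scale $r_*$, equal to $1$ on $B_{2r_*}$ and supported in $B_{3r_*}$. The IMS formula gives
$$\zeta D_A^2\zeta\le D_A^2+Z^{1/2}|x|^{-1}.\tag{18}$$
Put $R_z=\zeta|e^{izp}-1|^2\zeta$.

**Proposition 9.** *Fix $\kappa<\kappa'<\kappa_c$ and $0<\delta<1$. Let $A$ be the quantized field, $V$ admissible, $\frac12\le\theta\le1$ and $|z|\le1/K$. For large $Z$ and all $N$,*
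$$\sum_j\Big(\theta D_A^2-V+\frac{Z^{1/2}}{|x|}\Big)_j+\frac\kappa{\kappa'}H(B_{8d})+\delta H_f\ge-c_W\theta^{-3/2}\int V^{5/2}-C\varepsilon Z^{7/3},\tag{19}$$
$$Z^{4/3}\sum_j(R_z)_j\le\delta\Big[\sum_j\Big(D_A^2+\frac{Z^{1/2}}{|x|}\Big)_j+H_f+Z^{7/3}\Big].\tag{20}$$

*Proof.* Let $F(A)=\inf_\gamma\operatorname{Tr}\gamma(\theta D_A^2-V)$, the infimum being over density matrices supported in $B_{3r_*}$. For each field configuration, (18) and the Pauli principle bound the sum in (19) from below by $F(A)$. Take
$$Q(a)=\frac Z{8\pi\kappa'}\int_{B_{8d}}|\nabla a|^2+\delta'ZQ_0(a).$$
By (4), $\widehat Q\le\frac\kappa{\kappa'}H(B_{8d})+\delta H_f$ if $\delta'$ is small. For good $\xi$, Proposition 6 bounds $F(\xi+a)+Q(a)$ from below by the right side of (19).

For arbitrary $\xi$, put $v=Z^2+\|\xi\|_{L^\infty(B_1)}^2$. On $B_1$ we have $D_{\xi+a}^2\ge\frac12D_a^2-v$. Lemma 4, with zero background and $s=1/v$, gives
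$$v\operatorname{Tr}\gamma\le CZ^{-2}\operatorname{Tr}\gamma D_a^2+Cv^4+CQ_0(a).\tag{21}$$
Together with Proposition 6 for zero background and $\theta=\frac18$, this yields $F(\xi+a)+Q(a)\ge-Cv^4$. The moments of $v$ grow at most polynomially in $Z$. By Lemma 2, the fields that are not good contribute $O(1)$ to $\mathbb E\Theta$. Lemma 8 now proves (19).

For (20), repeat the argument with
$$F(A)=\inf_\gamma\operatorname{Tr}\gamma\big(\delta'D_A^2-Z^{4/3}|e^{izp}-1|^2\big),\qquad Q=\delta'ZQ_0.$$
Use Lemma 7 for good fields and (21) for the others. ∎

### Electrostatics

Put $R=\varepsilon^{-1/4}$ and $U_\mu(x)=Z^{4/3}\varphi_\mu(Z^{1/3}x)1_{B_{r_*}}(x)$.

**Lemma 10.** *For all $N$,*
$$V_N\ge\sum_j\Big(-(1+\varepsilon)U_\mu(x_j)+\frac{\varepsilon Z}{2|x_j|}\Big)-(1+\varepsilon)^2Z^{7/3}\big(\mathcal C(\varrho_\mu)+2\varphi_\mu(R)\big).$$

*Proof.* We use Onsager's smearing argument. Let $\varrho'$ be $\varrho_\mu$ plus the charge $R\varphi_\mu(R)$ spread uniformly on the sphere $|x|=R$. Newton's theorem and the monotonicity of $|x|\varphi_\mu$ give
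$$|x|^{-1}-\varrho'*|x|^{-1}\le\varphi_\mu1_{B_R},\qquad\mathcal C(\varrho')\le\mathcal C(\varrho_\mu)+2\varphi_\mu(R).$$
Put $\rho=(1+\varepsilon)Z^2\varrho'(Z^{1/3}\cdot)$ and $\Phi=\rho*|x|^{-1}$. Then $|\nabla\Phi|\le CZ|x|^{-2}$.

Let $\omega_j$ be the uniform probability measure on the sphere of radius $Z^{-1/2}|x_j|$ about $x_j$. Newton's theorem and $\mathcal C(\sum\omega_j-\rho)\ge0$ give
$$\sum_{i<j}\frac1{|x_i-x_j|}\ge\sum_j\Big(\int\Phi\,d\omega_j-\mathcal C(\omega_j)\Big)-\mathcal C(\rho)\ge\sum_j\Big(\Phi(x_j)-\frac{CZ^{1/2}}{|x_j|}\Big)-\mathcal C(\rho).$$
Add the nuclear attraction and use $Z^{1/2}=o(\varepsilon Z)$. ∎

Now take $\mu=0$. Then $U_0$ is admissible and $\varphi_0(R)\le C\varepsilon$. Add Lemma 10 to $1+\varepsilon$ times (19), with $V=U_0$, $\theta=(1+\varepsilon)^{-1}$ and $\delta<1-\kappa/\kappa'$. By (2), this is the lower bound in (ii).

For the lower bound in (i), replace (19) by (18) and Proposition 6 with $\xi=0$ and $a=A$. The field terms are absorbed by $(8\pi\alpha^2)^{-1}\int|\nabla A|^2$, by Hardy's inequality and $\kappa<\kappa'$.

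## 8. The upper bounds

**Proposition 11.** *With $\mu=\frac2\pi\Lambda Z^{-4/3}$, we have $E^{\rm qed}\le Z^{7/3}(e(\mu)+C\varepsilon)$.*

Since $e(\mu)\le e(0)+\mu$, this gives the upper bound in (ii). It also gives the upper bound in (iii). The case $g=0$, $\Lambda=0$ gives the upper bound in (i).

*Proof.* Put $V_d=Z/\max(|x|,d)$. Let $P$ be the projection onto the span of $N$ orthonormal functions $u_i$ with Fourier support in $B_K$. We first prove
$$E^{\rm qed}\le(1+C\varepsilon)\big(\operatorname{Tr}Pp^2+\mathcal C(\rho_P)\big)-\operatorname{Tr}PV_d+\Big(\frac2\pi\Lambda+C\varepsilon Z^{4/3}\Big)N+CN^{5/3}.\tag{22}$$
By approximation we may assume $\hat u_i\in C_c^\infty(B_K)$.

Restrict $T$ to $\operatorname{Ran}P$ and put $W=1+T$ there. The range of $T$ has momenta $|p|\ge K$, so $W^*W=1+T^*T\ge1$. Our trial state is
$$\Psi(\xi)=\det(W^*W)^{-1/2}\,Wu_1\wedge\dots\wedge Wu_N.$$
For every $\xi$ it is a normalized Slater determinant, with projection
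$$P_\xi=W(W^*W)^{-1}W^*\le WW^*.$$

*Kinetic energy.* Stationarity and Plancherel's theorem give $\mathbb E\|Yf\|^2=\int\mathbb E|Y(0,q)\hat f(q)|^2dq$ for $Y=T,S$. By (5) and Lemma 1,
$$\mathbb E\operatorname{Tr}P_\xi D_\xi^2\le\sum_i\mathbb E\|(\sigma\cdot p+S)u_i\|^2\le(1+\varepsilon)\operatorname{Tr}Pp^2+C\varepsilon^{-1}Z^{5/4}N.$$

*Attraction.* Comparing both projections with $WW^*$ gives
$$\|P_\xi-P\|_1\le2\sqrt N\|T\|_{\rm HS}+2\|T\|_{\rm HS}^2.$$
The expectation is at most $CZ^{-1/4}LN$, and $V_d\le Z^{11/8}$. So replacing $P_\xi$ by $P$ in $\operatorname{Tr}P_\xi V_d$ costs at most $\varepsilon Z^{4/3}N$.

*Repulsion.* It is at most $\mathcal C(\rho_{P_\xi})$. With $\rho_T=\sum_i|Tu_i|^2$, we have $\rho_{P_\xi}\le(1+\varepsilon)\rho_P+2\varepsilon^{-1}\rho_T$. Lemma 1 and Bessel's inequality give
$$\|\mathbb E\rho_T\|_1\le CZ^{-1/2}LN,\qquad\|\mathbb E\rho_T\|_\infty\le CZ^{-1/2}LK^3.$$
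Equivalence of Gaussian moments and $\mathcal C(f)\le C\|f\|_1^{5/3}\|f\|_\infty^{1/3}$ imply
$$\mathbb E\,\mathcal C(\rho_T)\le C\,\mathcal C(\mathbb E\rho_T)\le C\varepsilon^6L^2N^{5/3}.$$
Therefore
$$\mathbb E\,\mathcal C(\rho_{P_\xi})\le(1+C\varepsilon)\mathcal C(\rho_P)+C\varepsilon^{-3}\mathbb E\,\mathcal C(\rho_T)\le(1+C\varepsilon)\mathcal C(\rho_P)+CN^{5/3}.$$

*Field energy.* Let $\xi'$ be an independent Gaussian field whose covariance is (3) with the extra factor $|k|/\alpha$. Put $X'=\sigma\cdot\xi'$, and let a dot denote the derivative in the direction $\xi'$. Since $H_f$ is the second quantization of $|k|/\alpha$, we have $\langle\Psi,H_f\Psi\rangle=\mathbb E\|\dot\Psi\|^2$.

The component of $\dot\Psi$ orthogonal to $\Psi$ has norm $\|(1-P_\xi)\dot T(W^*W)^{-1/2}\|_{\rm HS}$. The parallel component has norm $|\operatorname{Im}\operatorname{Tr}(W^*W)^{-1}T^*\dot T|$. Hence
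$$\|\dot\Psi\|^2\le\|\dot T\|_{\rm HS}^2+\Big|\sum_i\langle y_i,\dot Tu_i\rangle\Big|^2,\qquad y_i=T(1+T^*T)^{-1}u_i.\tag{23}$$
Here $\sum|y_i\rangle\langle y_i|\le1$, and $\dot T=-GX'+GX'GX+GXGX'$.

For every fixed $f$, rearrangement gives
$$\mathbb E\|GX'f\|^2\le\frac2{4\pi^2}\sup_q\int_{|k|\le\Lambda}\frac{dk}{|q+k|^2}\,\|f\|^2=\frac2\pi\Lambda\|f\|^2,\qquad\mathbb E\|GXf\|^2\le C\alpha L\|f\|^2.$$
By independence, $\mathbb E\|\dot T\|_{\rm HS}^2\le\frac2\pi\Lambda N(1+C\sqrt{\alpha L})$.

The sum in (23) consists of three terms of the form $\sum_i\langle v_i,X'w_i\rangle$. The spectral density of $\xi'$ is bounded by a constant. So the mean square of such a term over $\xi'$ is at most $C\int\rho_v\rho_w$, where $\rho_v=\sum|v_i|^2$ and $\rho_w=\sum|w_i|^2$. All these functions have momenta at most $4\Lambda_0$. We use $\sum|y_i\rangle\langle y_i|\le1$ in each case.

- For $v_i=Gy_i$ and $w_i=u_i$, we have $\int\rho_v\le N/K^2$ and $\rho_w\le CK^3$.
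- For $v_i=Gy_i$ and $w_i=GXu_i$, we have $\rho_v\le C\int_{|p|\le4\Lambda_0}|G|^2\le C\Lambda_0$ and $\mathbb E\int\rho_w\le C\alpha LN$.
- For $v_i=GXGy_i$ and $w_i=u_i$, let $G_1$ be $G$ with a smooth cutoff beyond $4\Lambda_0$. Then $\mathbb E\rho_v(x)\le C\,\mathbb E\|GXG_1\delta_x\|^2\le C\alpha L\Lambda_0$, and $\int\rho_w=N$.

The total is at most $C(K+\alpha L\Lambda_0)N$. Since $K+\Lambda_0\sqrt{\alpha L}\le\varepsilon Z^{4/3}$, this proves (22).

*Choice of $P$.* We use coherent states as in [L]. Let $\rho=Z^2\varrho_\mu(Z^{1/3}x)1_{|x|\ge d}$. Let $f$ be a real radial normalized Schwartz function of scale $Z^{-1/2}$, with $\hat f$ supported in $B_{\sqrt Z}$. With $f_{u,q}=e^{iqx}f(x-u)$, put
$$\gamma_0=(2\pi)^{-3}\iint_{|q|^3\le3\pi^2\rho(u)}|f_{u,q}\rangle\langle f_{u,q}|\otimes1_{\mathbb C^2}\,du\,dq.$$
Then $0\le\gamma_0\le1$ and $\rho_{\gamma_0}=\rho*f^2$, so $\mathcal C(\rho_{\gamma_0})\le\mathcal C(\rho)$. The momenta of $\gamma_0$ are at most $(Z/d)^{1/2}+Z^{1/2}<K$. Its kinetic energy is $\frac35(3\pi^2)^{2/3}\int\rho^{5/3}+O(Z^2)$.

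Smearing changes $\int V_d\rho$ by at most $C(Z/d^2)Z^{-1/2}Z=CZ^{9/4}$. Removing $B_d$ costs at most $CZ^{5/2}d^{1/2}=C\varepsilon Z^{7/3}$. Thus, uniformly in $\mu$,
$$(1+C\varepsilon)\big(\operatorname{Tr}\gamma_0p^2+\mathcal C(\rho_{\gamma_0})\big)-\operatorname{Tr}\gamma_0V_d+\mu Z^{4/3}\operatorname{Tr}\gamma_0\le Z^{7/3}(e(\mu)+C\varepsilon).$$

Form $P$ by selecting the eigenfunctions of $\gamma_0$ independently, each with probability equal to its eigenvalue. The mean of $P$ is $\gamma_0$, and the mean of $N^{5/3}$ is $O(Z^{5/3})$. Each eigenfunction $u$ has $\mathcal C(|u|^2)\le CK$ by Kato's inequality. So the mean of $\mathcal C(\rho_P)$ is at most $\mathcal C(\rho_{\gamma_0})+CKZ$. Averaging (22) completes the proof. ∎

## 9. The self-energy and the lower bound in (iii)

Assume the hypotheses of (iii). In particular $\Lambda\ge cZ^{4/3}$. Write $D=D_A$ and $\Omega=B_{r_*}\setminus B_{8d}$. The next estimate is a commutator bound in the spirit of Lieb and Loss [LL]. To get the sharp constant for many electrons, we use that fermionic creation operators are bounded.

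**Proposition 12.** *For small $\tau>0$ and large $Z$, there is a probability measure $\varpi$ on $\{|z|\le1/K\}$ such that, for all $N$,*
$$H(\Omega)+\tau H_f+\tau\sum_jD_j^2\ge\sum_j\Big[\Big(\frac2\pi-C\tau\Big)\Lambda1_\Omega-C_\tau\Lambda\int R_z\,d\varpi(z)-1_{B_1}\Big]_j.$$

*Proof.* The canonical commutation relations give $[b_\iota(y),D]=\Lambda^3M_\iota(\Lambda(x-y))$, where, for $\iota=(l,n)$,
$$M_\iota(x)=-i\sqrt{2\pi}\int_{|k|\le1}\frac{k_l}{|k|}\,(\Pi(k)\sigma)_n\,e^{ikx}\frac{dk}{(2\pi)^3}.$$
Since $\sum_n(\Pi\sigma)_n^2=2$,
$$\sum_\iota\int M_\iota^*(-\Delta)^{-1}M_\iota=4\pi\int_{|k|\le1}\frac{dk}{(2\pi)^3k^2}=\frac2\pi.$$
Approximate $(-\Delta)^{-1}M_\iota$ in $\dot H^1$ by matrix functions $u_\iota\in C_c^\infty$, depending only on $\tau$. Do this so that the two $2\times2$ matrices
$$J_0=\sum_\iota\int u_\iota^*M_\iota,\qquad J_1=\sum_\iota\int(\sigma\cdot p\,u_\iota)^*(\sigma\cdot p\,u_\iota)$$
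are within $\tau$ of $2/\pi$.

Let $\eta$ be a smooth probability density supported in $B_{1/K}$ with $\|\eta\|_2^2\le CK^3$. Define
$$\psi^\eta(y)=\int\eta(z)\psi(y+z)\,dz,\qquad u_\iota^y(x)=\Lambda u_\iota(\Lambda(x-y)),\qquad s_\iota(y)\psi=u_\iota^y\,\psi^\eta(y).$$
Let $c(\cdot)$ denote the electron annihilation operators, and let $e_1,e_2$ be the spin basis. Put $c_r(y)=c(\eta(\cdot-y)e_r)$, so that $\|c_r(y)\|^2\le CK^3$.

Fix a state $\Psi$, with expectations $\langle\cdot\rangle$. Set $\mathcal N=\sum_r\int_\Omega\|c_r(y)\Psi\|^2dy$ and
$$\Phi_\iota(y)=\sum_j(Ds_\iota(y))_j\Psi=\sum_rc^*(Du_\iota^ye_r)\,c_r(y)\Psi.$$
Expand $\sum_\iota\int_\Omega\|b_\iota\Psi+\Phi_\iota\|^2\ge0$ and commute $b_\iota$ with $D_j$. This gives
$$\langle H(\Omega)\rangle\ge2\operatorname{Re}I_1-2|I_2|-I_3,\tag{24}$$
where
$$I_1=\sum_{j,\iota}\int_\Omega\langle s_{\iota,j}\Psi,[b_\iota,D_j]\Psi\rangle,\qquad I_2=\sum_{j,\iota}\int_\Omega\langle b_\iota^*s_{\iota,j}\Psi,D_j\Psi\rangle,\qquad I_3=\sum_\iota\int_\Omega\|\Phi_\iota\|^2.$$

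*The term $I_2$.* We have $\|u_\iota^y\|_1\le C_\tau\Lambda^{-2}$ and $[b_\iota(y),b_\iota(y)^*]\le C\alpha^{-1}\Lambda^4$. Young's convolution inequality gives
$$\sum_j\Big\|\sum_\iota\int_\Omega b_\iota^*s_{\iota,j}\Psi\Big\|^2\le C_\tau\Lambda^{-4}\sum_{\iota,r}\int_\Omega\|b_\iota^*c_r\Psi\|^2\le C_\tau\big(K^3\Lambda^{-4}\langle H_f\rangle+\alpha^{-1}\mathcal N\big).$$
Since $\alpha\Lambda\to\infty$, it follows that
$$2|I_2|\le\tau\Big\langle\sum_jD_j^2\Big\rangle+o(1)\big(\langle H_f\rangle+\Lambda\mathcal N\big).$$

*The term $I_3$.* Split $\Phi_\iota=\Phi_\iota'+\Phi_\iota''$ according to $D=\sigma\cdot p+\sigma\cdot A$. With $f_r=\sigma\cdot p\,u_\iota^ye_r$, the anticommutation relations give
$$\|\Phi_\iota'\|^2=\sum_{r,r'}\Big[\langle f_r,f_{r'}\rangle\langle c_r\Psi,c_{r'}\Psi\rangle-\langle c(f_{r'})c_r\Psi,c(f_r)c_{r'}\Psi\rangle\Big].$$
We have $\sum_\iota\langle f_r,f_{r'}\rangle=\Lambda(J_1)_{rr'}$. The second term is bounded by $CK^3\sum_r\|c(f_r)\Psi\|^2$, and $\|f_r\|_1\le C_\tau/\Lambda$. Young's inequality therefore gives
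$$\sum_\iota\int_\Omega\|\Phi_\iota'\|^2\le\Big(\frac2\pi+\tau\Big)\Lambda\mathcal N+C_\tau K^3\Lambda^{-2}\Big\langle\sum_j1_{B_1}(x_j)\Big\rangle.$$
Here $K^3\Lambda^{-2}\le CZ^{-1/24}$.

For $\Phi_\iota''$, use $\|c^*(f)\|=\|f\|$ at each field configuration. Then use $\|u_\iota^y\|_2^2\le C_\tau/\Lambda$ and the bound
$$\|A(x)\Xi\|^2\le4\|A_-(x)\Xi\|^2+C\alpha\Lambda^2\|\Xi\|^2$$
with $\Xi=c_r(y)\Psi$. This gives
$$\sum_\iota\int_\Omega\|\Phi_\iota''\|^2\le C_\tau\alpha\Lambda\mathcal N+C_\tau\frac{K^3}\Lambda\int_{B_{2r_*}}\|A_-(x)\Psi\|^2dx.$$
By (4), the last term is at most $C_\tau K^3\Lambda^{-1}r_*^2\alpha^2\langle H_f\rangle=o(1)\langle H_f\rangle$. Altogether,
$$I_3\le\Big(\frac2\pi+C\tau\Big)\Lambda\mathcal N+o(1)\Big\langle H_f+\sum_j1_{B_1}(x_j)\Big\rangle.$$

*The main term.* Put $h=\sum_\iota u_\iota^*M_\iota$, a compactly supported function with integral $J_0$. The quantities $I_1$ and $\mathcal N$ are the expectations of the second quantizations of the one-body forms
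$$\Lambda\int_\Omega\Big\langle\psi^\eta(y),\int h(z)\psi(y+z/\Lambda)\,dz\Big\rangle dy\qquad\text{and}\qquad\int_\Omega|\psi^\eta|^2.$$
Let $\varpi$ be the normalization of $(\eta(z)+\Lambda^3|h(\Lambda z)|)\,dz$. In both forms, replace each translate of $\psi$ by $\psi(y)$. The resulting errors are controlled by Cauchy–Schwarz and
$$\int_\Omega|\psi(y+z)-\psi(y)|^2dy\le\langle\psi,R_z\psi\rangle.$$
We obtain
$$2\operatorname{Re}I_1-\Big(\frac2\pi+C\tau\Big)\Lambda\mathcal N\ge\Big\langle\sum_j\Big[\Big(\frac2\pi-C'\tau\Big)\Lambda1_\Omega-C_\tau\Lambda\int R_z\,d\varpi\Big]_j\Big\rangle.$$
Inserting the three estimates into (24) proves the proposition. ∎

**Proof of the lower bound in (iii).** Fix $0<\mu<2\lambda/\pi$ and $\kappa<\kappa'<\kappa_c$. For small $\tau$ and large $Z$, both $(1+\varepsilon)\kappa/\kappa'$ and
$$t=\frac{(1+\varepsilon)\mu Z^{4/3}}{(2/\pi-C\tau)\Lambda}$$
are at most $1-3\tau$. Multiply Proposition 12 by $t$, and bound the $R_z$ term by (20) with sufficiently small $\delta$. This gives
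$$(1+\varepsilon)\mu Z^{4/3}\sum_j1_\Omega(x_j)\le(1-3\tau)H(\Omega)+2\tau H_f+\sum_j\Big(2\tau D^2+\frac{Z^{1/2}}{|x|}\Big)_j+\tau Z^{7/3}.\tag{25}$$

The potential $V=(U_\mu-\mu Z^{4/3}1_\Omega)_+$ is admissible, and
$$Z^{-7/3}\int V^{5/2}\to\int(\varphi_\mu-\mu)_+^{5/2}.$$
Combine Lemma 10, (25), and $1+\varepsilon$ times (19), taken with this $V$, with $\theta=(1-2\tau)/(1+\varepsilon)$ and with $\delta=\tau/2$. The terms $Z^{1/2}/|x|$ are absorbed by $\varepsilon Z/(2|x|)$. Since $\Omega$ and $B_{8d}$ are disjoint, the field energy used is at most
$$(1-3\tau)\big(H(\Omega)+H(B_{8d})\big)+3\tau H_f\le H_f.$$
As $\varphi_\mu(R)\to0$, we conclude that
$$\liminf Z^{-7/3}E^{\rm qed}\ge-c_W(1-2\tau)^{-3/2}\int(\varphi_\mu-\mu)_+^{5/2}-\mathcal C(\varrho_\mu)-\tau.$$
Let $\tau\to0$, use (2), and then let $\mu\uparrow2\lambda/\pi$. Together with Proposition 11, this proves (iii) and completes the proof of the theorem. ∎
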